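\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dr}{^{\mathrm{dr}}}
\newcommand{\veff}{v^{\mathrm{eff}}}
\newcommand{\bn}{\bar n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\title{Existence and Uniqueness for the Generalized Hydrodynamics Equation with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ubner and Doyon solved the Cauchy problem for the generalized hydrodynamics (GHD) equation when the scattering shift is integrable and the occupation function is small enough for a certain map to be a contraction. We replace both hypotheses by a condition on the linear dressing operation. Under this condition solutions exist for all times, are unique in the sense of distributions, and keep the smoothness of their data. We also show that the condition is necessary for uniform bounds. For the KdV and focusing NLS soliton gases it holds with no restriction on the size of the data, and the same is true for the Toda lattice in a suitable space coordinate. For the two soliton gases with bounded spectrum we go further: every admissible initial density of states, including condensates and singular measures, has a unique global weak solution, which depends weakly continuously on it.
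\end{abstract}

\tableofcontents

\section{Introduction}

Generalized hydrodynamics (GHD) is the Euler-scale theory of one-dimensional integrable systems \cite{CDY,BCDF}. Its basic equation had appeared earlier as the kinetic equation of a dense soliton gas, first for the Korteweg--de Vries (KdV) equation \cite{El} and then for the focusing nonlinear Schr\"odinger (NLS) equation \cite{EK,ET}. The unknown is the density $\rho(t,x,p)$ of particles with spectral parameter $p$. It satisfies
\begin{gather}
\partial_t\rho+\partial_x(\veff\rho)=0,\label{ghd}\\
\veff(p)=v(p)+\int T(p,q)\rho(q)\big(\veff(q)-\veff(p)\big)\dd\mu(q),\label{veff}
\end{gather}
where the second equation holds at each $(t,x)$. The bare velocity $v$ and the scattering shift $T$ specify the model.

The Cauchy problem is well understood for hard rods \cite{BDS}, and has been studied for the box-ball system \cite{CS} and for finite-component reductions \cite{EKPZ}. The first general theorem is due to H\"ubner and Doyon \cite{HD}. Building on the change of metric of \cite{DSY}, they turn the equation into a fixed-point problem for height fields. They obtain global existence, uniqueness and regularity if $\sup_p\int|T(p,q)|\dd q<\infty$ and the initial occupation function $n_0$ obeys
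\begin{equation}\label{small}
\sup_p\int|T(p,q)|\,\sup_x n_0(x,q)\dd q<
\begin{cases}1&\text{if $T$ has a fixed sign,}\\ 1/2&\text{otherwise.}\end{cases}
\end{equation}
They leave open the case of soliton gases. They also leave open uniqueness among distributional solutions, since their argument needs a stronger ``complete potential form''. Aggarwal and Nicoletti \cite{AN} have since carried the contraction argument over to the logarithmic shift of the Toda lattice, at sufficiently low density.

For soliton gases, Kuijlaars and Tovbis \cite{KT} used potential theory to solve the static problem, that of the nonlinear dispersion relations at a single point of space-time. Explicit solutions of Riemann problems for KdV condensates were found in \cite{CERT}. We know of no earlier existence and uniqueness theorem for general data of a dense KdV or NLS gas.

The purpose of this paper is to treat data for which the fixed-point map is not a contraction. We prove the following.
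\begin{itemize}
\item Global existence, distributional uniqueness and propagation of smoothness hold whenever the dressing is non-degenerate for all occupation functions below $\sup_xn_0$. This contains the case \eqref{small}. When it fails, the state density can degenerate as much as one likes, starting from arbitrarily dilute data.
\item For the KdV and NLS soliton gases no smallness is needed. For positive shifts and for the Toda lattice we find the exact threshold, and for Toda a change of space coordinate removes it.
\item For the KdV and NLS gases with bounded spectrum, the Cauchy problem is globally well posed for \emph{all} admissible data. This includes condensates, whose occupation function is infinite.
\end{itemize}

Section \ref{s:results} states the results, and Section \ref{s:informal} explains the method informally. Section \ref{s:dressing} studies the dressing operation and Section \ref{s:fixed} solves the fixed-point problem. The existence and uniqueness theorems are proved in Section \ref{s:main}. Section \ref{s:conseq} treats entropy conservation and the necessity of our condition, and Section \ref{s:concl} concludes.

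\section{Setup and summary of the results}\label{s:results}

\subsection{Setup and assumptions}

The spectral parameter ranges over a $\sigma$-finite measure space $(\Lambda,\mu)$, and all functions are real and jointly measurable. We write $Tf(p)=\int T(p,q)f(q)\dd\mu(q)$, $z=(t,x)$, and
\[
u=\veff,\qquad j=u\rho,\qquad s=1+T\rho,\qquad n=\rho/s .
\]
Here $s$ is the state density and $n$ is the occupation function. Equation \eqref{veff} reads
\begin{equation}\label{state}
us=v+Tj .
\end{equation}
Our normalisation differs from that of \cite{HD} by factors of $2\pi$, which cancel in the operator $Tn:f\mapsto T(nf)$. Subscripts $t,x$ denote partial derivatives.

Fix a weight $w:\Lambda\to[1,\infty)$. It equals $1$ in all our applications except the Toda lattice. Set
\[
\|f\|=\sup_p\frac{|f(p)|}{w(p)},\qquad
|g|_T=\sup_p\frac1{w(p)}\int|T(p,q)g(q)|\dd\mu(q),
\]
and let $B_w$ be the Banach space of functions with $\|f\|<\infty$. The norm of $Tn$ on $B_w$ is at most $|nw|_T$. An \emph{envelope} is a function $\bn:\Lambda\to[0,\infty)$ with $|\bn(w+|v|)|_T<\infty$.

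\begin{definition}[Regular envelope]
An envelope $\bn$ is \emph{regular} if there are $c>0$ and $M<\infty$ such that, for every $n$ with $0\le n\le\bn$, the operator $1-Tn$ is invertible on $B_w$ and
\begin{equation}\label{reg}
\|(1-Tn)^{-1}\|\le M,\qquad 1\dr_n:=(1-Tn)^{-1}1\ge c.\tag{R}
\end{equation}
We then put $v\dr_n=v+(1-Tn)^{-1}T(nv)$, so that $v\dr_n=v+T(nv\dr_n)$.
\end{definition}

If two bounded functions $\rho,j$ on $\R^2$ satisfy $\rho_t+j_x=0$ in distributions, there is a unique Lipschitz function $N$, their \emph{height}, with
\[
N_x=\rho,\qquad N_t=-j,\qquad N(0,0)=0 .
\]
We say that $\rho$ has initial value $\rho_0$ if $N(0,x)=\int_0^x\rho_0$. This is the usual weak trace at $t=0$.

\begin{definition}[Weak solution]\label{d:weak}
A weak solution is a pair $\rho\ge0$, $u$ on $\R^2\times\Lambda$ with $\sup_z(|\rho(z)|_T+|j(z)|_T)<\infty$ and $s\ge0$, such that for every $p$ the functions $\rho(\cdot,p)$ and $u(\cdot,p)$ are bounded, \eqref{ghd} holds in distributions, and \eqref{state} holds for a.e.\ $z$.
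\end{definition}

\paragraph{Soliton gases.} Let $\HH$ be the open upper half-plane and let $P(p)=\sum_{k\ge1}\beta_kp^k$ be a real polynomial. Put
\begin{equation}\label{soliton}
G(p,q)=\log\Big|\frac{p-\bar q}{p-q}\Big|,\quad a=\operatorname{Im}p,\quad b=\operatorname{Im}P(p),\quad
T(p,q)=-\frac{G(p,q)}{a(p)},\quad v=\frac ba .
\end{equation}
The focusing NLS gas is the case $P=-2p^2$. The KdV gas is the case $P=-4p^3$, with spectrum on the imaginary axis $p=\ii\eta$.

\subsection{Main results}

\begin{theorem}[Existence and uniqueness of weak solutions]\label{t:main}
Let $\bn$ be a regular envelope, let $0\le n_0(x,p)\le\bn(p)$, and put $\rho_0(x)=n_0(x)1\dr_{n_0(x)}$. There is a weak solution with initial value $\rho_0$, and it satisfies $0\le n\le\bn$ and $c\le s\le Mw$ for all times. Any other weak solution with this initial value has the same $\rho$ and $j$, for every $p$ and a.e.\ $(t,x)$.
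\end{theorem}

No bound on the occupation function of the competing solution is assumed.

\begin{theorem}[Differentiable solutions]\label{t:smooth}
In Theorem \ref{t:main}, let $r\ge0$ be an integer and let $n_0(\cdot,p)\in C^r$ for every $p$. Suppose that $|\partial_x^kn_0(x,p)|\le g(p)$ for $1\le k\le r$, where $|gw^r(w+|v|)^{r+1}|_T<\infty$. Then $n,s,\rho,u$ are of class $C^r$ on $\R^2$ for every $p$. Uniformly in $(t,x,p)$, the derivatives of orders $1,\dots,r$ are $O(w)$ for $s$, and $O(gw^r(w+|v|)^r)$ for $n$.
\end{theorem}

\begin{theorem}[Regular envelopes]\label{t:env}
Let $\bn$ be an envelope, with $w=1$ in {\rm(a)--(c)}.
\begin{enumerate}
\item[\rm(a)] Let $T_\pm=\max(\pm T,0)$ and $\tau_\pm=\sup_p\int T_\pm(p,q)\bn(q)\dd\mu(q)$. If $\tau_++\tau_-<1$, then $\bn$ is regular.
\item[\rm(b)] If $T\ge0$, then $\bn$ is regular if and only if $T\bn$ has spectral radius less than $1$.
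\item[\rm(c)] For the soliton gases \eqref{soliton}, with $\mu$ a non-atomic Borel measure on a Borel set $\Lambda\subset\HH$, every envelope is regular, and $e^{-|n|_T}\le1\dr_n\le1$.
\item[\rm(d)] Let $\Lambda=\R$ with Lebesgue measure, $v=p$, $w=1+|p|$ and $T=2\log|p-q|-\ell$, where $\ell\in\R$. Suppose $\bn=O(w^{-4})$. Then $\bn$ is regular if and only if the top of the spectrum of $\sqrt{\bn}\,T\sqrt{\bn}$ on $L^2(\R)$ is less than $1$. For every such $\bn$, this holds once $\ell$ is large enough.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{HD}, which include boundedness of $n_0$ and $vn_0$, the function $\sup_xn_0$ is an envelope. Both cases of \eqref{small} imply (a). For KdV, part (c) applies for instance to $\bn=C\min(\eta,\eta^{-3})$ with any $C$.

In (d), the value $\ell=0$ gives the Toda equation of \cite{AN}, and the criterion holds at low density. Replacing the particle positions $Q_i$ by $Q_i+\ell i$ gives general $\ell$. Indeed, a state with mean spacing $\alpha$ and Lax density of states $\varrho$ then has $\rho=\varrho/(\alpha+\ell)$, while its occupation function $\varrho/(\alpha+2\int\log|p-q|\varrho(q)\dd q)$ does not depend on $\ell$. In this coordinate the low-density restriction disappears.

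The next result is a converse to Theorem \ref{t:main}. Its hypothesis says that the bare velocities do not concentrate at a single value.

\begin{theorem}[Necessity]\label{t:sharp}
Let $w=1$, and let $\bn$ be an envelope with $\sup_{\xi\in\R}|\bn\mathbf 1_{\{|v-\xi|\le\delta\}}|_T\to0$ as $\delta\to0$. Suppose that $\bn$ is not regular. Then for every $\epsilon\in(0,1)$ there is a weak solution, continuous in $(t,x)$ and with $n\le\bn$, such that $|s-1|\le\epsilon$ everywhere at $t=0$, but $s(1,0,p)\notin[\epsilon,1/\epsilon]$ for some $p$.
\end{theorem}

For soliton gases we can dispense with envelopes and with the reference measure. Fix $R>0$, let $D=\{p\in\HH:|p|\le R\}$, and write $G\nu=\int G(\cdot,q)\dd\nu(q)$. The \emph{admissible} densities of states are
\[
\cA=\{\nu\ge0\text{ a Borel measure on }D:\ G\nu\le a\text{ on }\HH\}.
\]
The inequality is the physical constraint $s\ge0$, and condensates are the states with equality on the spectrum \cite{ET,KT}. We test measures against $\cF=\{af:f\in C(\bar D)\}$ and write $\ev\nu f=\int f\dd\nu$.

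\begin{definition}[Measure solution]
A measure solution is a measurable map $\rho:\R^2\to\cA$, together with a bounded Borel function $u$ on $\R^2\times D$, such that with $j=u\rho$:
\begin{enumerate}
\item[(i)] $\partial_t\ev\rho f+\partial_x\ev jf=0$ in distributions, for every $f\in\cF$;
\item[(ii)] for a.e.\ $z$, the equation $u\,(a-G\rho)=b-Gj$ holds $\rho(z)$-a.e.
\end{enumerate}
We denote by $N^f$ the height associated with (i). The initial value is $\rho_0$ if $N^f(0,x)=\int_0^x\ev{\rho_0(y)}f\dd y$ for all $f\in\cF$.
\end{definition}

\begin{theorem}[Soliton gases with arbitrary data]\label{t:gas}
Every measurable $\rho_0:\R\to\cA$ is the initial value of a measure solution, and $\rho(z),j(z)$ are unique for a.e.\ $z$. One can take
\[
|u|\le V:=\sum_kk^2|\beta_k|R^{k-1}.
\]
A Borel set which carries $\rho_0(x)$ for a.e.\ $x$ carries $\rho(z)$ for a.e.\ $z$. If a sequence of initial data converges, in the sense that $N_k^f(0,x)\to N^f(0,x)$ for all $x$ and $f$, then $N^f_k\to N^f$ locally uniformly on $\R^2$ for all $f$.
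\end{theorem}

Taking data carried by the imaginary axis gives the result for KdV. The spectrum is allowed to reach the real axis.

\section{Derivation of the fixed-point problem}\label{s:informal}

This section is informal and is not used in the proofs. Let $N(\cdot,p)$ be the height of a solution and put
\[
K=x-vt+TN .
\]
Then $K_x=s$, and $K_t=-us$ by \eqref{state}. So for each $p$, both $N$ and $K$ are constant along the characteristics $\dot x=u$. The point $(K,N)$ therefore stays on the increasing curve that it traces at $t=0$. If this curve is a graph $N=\hat N_0(K,p)$, then $X=K+vt$ solves
\begin{equation}\label{fp}
X=x+T\hat N_0(X-vt),
\end{equation}
where $\hat N_0(f)$ denotes $p\mapsto\hat N_0(f(p),p)$. This is the fixed-point equation of \cite{HD}.

The slopes of $\hat N_0$ lie between $0$ and $\bn$. The difference of two solutions of \eqref{fp}, taken at different points $(t,x)$, thus satisfies a \emph{linear} dressing equation with an occupation function below $\bn$. For this reason \eqref{reg} can replace the contraction property.

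In a condensate the curve has vertical pieces, and \eqref{fp} becomes a variational inequality of the kind met by Lax and Levermore \cite{LL}. The curve is still increasing, so two solutions with the same data satisfy $(K-K')(N-N')\ge0$. Since $a(K-K')=-G(N-N')$, the maximum principle forces $N=N'$. The main task is to justify this for solutions that are too rough to have characteristics.

\section{The dressing operation}\label{s:dressing}

\subsection{Dependence on parameters}

Let $\cC^r$ be the class of functions $h(z,p)$ that are $C^r$ in $z$ for each $p$, and whose derivatives of orders $0,\dots,r$ are bounded in $B_w$ uniformly in $z$.

\begin{lemma}\label{l:param}
Let $\bn$ be regular, let $0\le n(z,p)\le\bn(p)$ and $\sup_z\|h(z)\|<\infty$, and put $f=(1-Tn)^{-1}h$. Then $f$ is jointly measurable. Suppose also that $h\in\cC^r$, that $n(\cdot,p)\in C^r$, and that the derivatives of $n$ of orders $1,\dots,r$ are bounded by a function $g_1(p)$ with $|g_1w|_T<\infty$. Then $f\in\cC^r$.
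\end{lemma}

\begin{proof}
The operators $E_\theta=(1-\theta Tn)^{-1}$, $0\le\theta\le1$, have norm at most $M$. If $\delta M|\bn w|_T\le1/2$, then $E_{\theta+\delta}=\sum_k(\delta E_\theta Tn)^kE_\theta$. After finitely many such steps from $E_0=1$, we see that $E_1$ is a norm limit of polynomials in $Tn$. The polynomials do not depend on $n$, and the convergence is uniform over $0\le n\le\bn$.

This proves measurability. By dominated convergence it also shows that $(1-Tn_k)^{-1}h_k\to(1-Tn)^{-1}h$ pointwise, whenever $n_k\to n$ and $h_k\to h$ pointwise with $0\le n_k\le\bn$ and $\sup_k\|h_k\|<\infty$. The case $r=0$ follows. For $r\ge1$ we apply the same fact to the difference quotients obtained from
\[
f(z')-f(z)=(1-Tn(z))^{-1}\big(h(z')-h(z)+T((n(z')-n(z))f(z'))\big).
\]
This gives $\partial f=(1-Tn)^{-1}(\partial h+T(f\,\partial n))$, and induction on $r$ finishes the proof.
\end{proof}

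\subsection{Small and positive shifts}

\begin{proof}[Proof of Theorem \ref{t:env}\,{\rm(a),(b)}]
In (a), put $C=1/(1-\tau_+)$ and $c=1-\tau_-C>0$. We have $\|Tn\|\le\tau_++\tau_-<1$, and the contraction $s\mapsto1+Tns$ preserves the set $\{c\le s\le C\}$. This gives \eqref{reg}.

In (b), if the spectral radius is less than $1$, then $\sum_k(Tn)^k$ is dominated by the convergent series $\sum_k(T\bn)^k$, and $1\dr_n\ge1$. Conversely, let $\bn$ be regular and $s=1\dr_{\bn}$. Then $1\le s\le M$ and $T\bn s=s-1\le(1-1/M)s$. By positivity, $\|(T\bn)^k\|\le M(1-1/M)^k$.
\end{proof}

\subsection{Shifts with a maximum principle}

Let $w=1$. We say that $T\le0$ satisfies the \emph{maximum principle} if, whenever $|f|_T<\infty$ and $\gamma\ge0$,
\begin{equation}\label{mp}
-Tf\le\gamma\ \text{ on }\{f>0\}\quad\Longrightarrow\quad -Tf\le\gamma\ \text{ on }\Lambda .
\end{equation}
The next lemma is known in potential theory. The resolvent argument goes back to Hunt \cite{Hunt}, and the exponential bound is of the type proved by Grigor'yan and Hansen \cite{GH}. We include the proof in our setting.

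\begin{lemma}\label{l:mp}
Under \eqref{mp} every envelope is regular, with $M=2$ and $e^{-|n|_T}\le1\dr_n\le1$.
\end{lemma}

\begin{proof}
Put $A=-Tn$ and let $\theta>0$. Suppose that $f\in B_1$ and $f+\theta Af=h\le\gamma$, with $\gamma\ge0$. Where $nf>0$ we have $\theta Af\le\gamma$. By \eqref{mp}, applied to $\theta nf$,
\begin{equation}\label{res}
\theta Af\le\gamma\quad\text{on }\Lambda.
\end{equation}
Using this for $\pm f$ gives $\|f\|\le2\|(1+\theta A)f\|$. By the method of continuity, $1+\theta A$ is invertible for all $\theta\ge0$, with inverse of norm at most $2$.

Let $U_\theta=A(1+\theta A)^{-1}$. By \eqref{res} with $\gamma=0$, this operator preserves positivity. With $\gamma=1$ we get $\theta U_\theta1\le1$. Hence $s_\theta=(1+\theta A)^{-1}1=1-\theta U_\theta1$ takes values in $[0,1]$, and
\[
(-\partial_\theta)^ks_\theta=k!\,U_\theta^ks_\theta\ge0 .
\]
By Bernstein's theorem, $\theta\mapsto s_\theta(p)$ is the Laplace transform of a probability measure on $[0,\infty)$. Its mean is $A1(p)\le|n|_T$. Jensen's inequality gives $s_1(p)\ge e^{-|n|_T}$.
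\end{proof}

We will use the following classical result \cite[Section 1.V.10]{Doob}.

\medskip\noindent\textbf{Domination principle.} \emph{Let $G$ be the Green function of a half-plane or a disc. Let $\nu\ge0$ be a measure with $G\nu<\infty$ $\nu$-a.e., and let $h\ge0$ be superharmonic. If $G\nu\le h$ holds $\nu$-a.e., then it holds everywhere.}

\begin{proof}[Proof of Theorem \ref{t:env}\,{\rm(c)}]
The premise of \eqref{mp} gives $G(f_+\mu)\le\gamma a+G(f_-\mu)<\infty$ almost everywhere with respect to $f_+\mu$. The function $\gamma a+G(f_-\mu)$ is non-negative and superharmonic on $\HH$. So the domination principle gives \eqref{mp}, and Lemma \ref{l:mp} applies.
\end{proof}

The same argument, with $1$ in place of $a$, proves \eqref{mp} when $-T$ is a positive multiple of the Green function of a disc.

\subsection{The Toda shift}

\begin{proof}[Proof of Theorem \ref{t:env}\,{\rm(d)}]
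We have $\int\bn w^2<\infty$ and $\int T(p,q)^2\bn(q)\dd q\le Cw(p)^2$. For $0\le n\le\bn$, the maps $\sqrt n:B_w\to L^2$ and $T\sqrt n:L^2\to B_w$ are therefore uniformly bounded, and $S_n=\sqrt n\,T\sqrt n$ is self-adjoint and Hilbert--Schmidt. Let $\lambda\ge0$ be the top of the spectrum of $S_{\bn}$.

If $\lambda\ge1$, take $e\ne0$ with $S_{\bn}e=\lambda e$. Then $T(\sqrt{\bn}e)$ is a non-zero element of the kernel of $1-T\bn/\lambda$, so $\bn$ is not regular.

\emph{Invertibility.} Let $\lambda<1$. Since $S_n=\vartheta S_{\bn}\vartheta$ for a function $0\le\vartheta\le1$, we have $S_n\le\lambda$. Hence
\[
(1-Tn)^{-1}=1+T\sqrt n\,(1-S_n)^{-1}\sqrt n
\]
exists and is uniformly bounded on $B_w$.

\emph{Lower bound.} Let $s=1\dr_n$ and $\gamma=\int ns=\ev{\sqrt n}{(1-S_n)^{-1}\sqrt n}\ge0$. The formula $s=1+T(ns)$ extends $s$ continuously to $\mathbb C$, with $\Delta s=4\pi ns\dd q$, a measure on the real line. Since $|ns|\le Cw^{-3}$ uniformly in $n$,
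\[
s(p)=1+\gamma(2\log|p|-\ell)+2\int\log|1-q/p|\,n(q)s(q)\dd q ,
\]
and the last integral tends to $0$ as $|p|\to\infty$, uniformly in $n$. So there is a disc $\Omega$ centred at $0$, independent of $n$, outside which $s\ge1/2$.

Apply Lemma \ref{l:mp} on $\Omega\cap\R$ to the kernel $-2G_\Omega$, where $G_\Omega$ is the Green function of $\Omega$. It gives a bounded solution of $\tilde s=1-2G_\Omega(n\tilde s)$, with $\tilde s\ge c_1:=\exp(-2\sup G_\Omega\bn)>0$ on $\Omega\cap\R$. This equation extends $\tilde s$ continuously to $\bar\Omega$, with boundary value $1$. The function $d=s-\tilde s/2$ is non-negative on $\partial\Omega$ and satisfies $\Delta d=4\pi nd\dd q$. It is therefore superharmonic on the open set $\{d<0\}$, which must be empty by the minimum principle. Thus $s\ge c_1/2$ on $\R$, and $\bn$ is regular.

\emph{Large $\ell$.} Let $L$ have kernel $2\log|p-q|$, and let $\iota=\mathbf 1_{[0,1]}$, so that $\ev\iota{L\iota}=-3$. Recall that $\ev f{Lf}\le0$ for bounded, compactly supported $f$ with zero integral. Take $e$ bounded and compactly supported with $\|e\|_2=1$. Put $g=\sqrt{\bn}e$ and $m=\int g$, and apply the inequality to $g-m\iota$:
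\[
\ev g{Lg}\le2m\ev g{L\iota}+3m^2\le\tfrac12+m^2\Big(3+2\int\bn\,(L\iota)^2\Big).
\]
As $\ev e{S_{\bn}e}=\ev g{Lg}-\ell m^2$, we get $\lambda\le1/2$ for $\ell\ge3+2\int\bn(L\iota)^2$.
\end{proof}

\section{The fixed-point problem}\label{s:fixed}

In this section the hypotheses of Theorem \ref{t:main} are in force.

\subsection{The seed height function}

We follow the construction of \cite{HD}. Put $s_0(x)=1\dr_{n_0(x)}$, $K_0(x)=\int_0^xs_0$ and $N_0(x)=\int_0^x\rho_0$. Since $c\le s_0\le Mw$, each $K_0(\cdot,p)$ is a bi-Lipschitz bijection of $\R$. Let $Y_0(\cdot,p)$ be its inverse, and define
\[
\hat n_0(\hat x,p)=n_0(Y_0(\hat x,p),p)\in[0,\bn(p)],\qquad
\hat N_0(\hat x,p)=\int_0^{\hat x}\hat n_0(y,p)\dd y .
\]
A change of variables and Fubini's theorem give
\begin{equation}\label{seed}
N_0=\hat N_0(K_0),\qquad K_0=x+TN_0 .
\end{equation}

\subsection{Solution without contraction}

\begin{lemma}\label{l:fp}
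For every $(t,x)$, equation \eqref{fp} has exactly one solution $X(t,x)\in B_w$.
\end{lemma}

\begin{proof}
Fix $t$. The map $F(X)=X-T\hat N_0(X-vt)$ takes $B_w$ to itself, because $\bn$ is an envelope. For $X,X'\in B_w$,
\begin{equation}\label{secant}
F(X)-F(X')=(1-Tm)(X-X'),\qquad m=\int_0^1\hat n_0\big(X'-vt+y(X-X')\big)\dd y ,
\end{equation}
and $0\le m\le\bn$. So $F$ is continuous and $\|X-X'\|\le M\|F(X)-F(X')\|$. Hence $F$ is injective with closed range. We show that the range is dense, by applying the Hadamard--L\'evy inversion argument to a smoothed map.

Define $F_\epsilon$ like $F$, with $\hat N_0$ replaced by $\hat N_\epsilon(\hat x,p)=\int_0^1\hat N_0(\hat x+\epsilon w(p)y,p)\dd y$. Then $\|F_\epsilon(X)-F(X)\|\le\epsilon|\bn w|_T$ for all $X$. The derivative $\partial_{\hat x}\hat N_\epsilon$ lies in $[0,\bn]$ and has Lipschitz constant at most $\bn/(\epsilon w)$. So $F_\epsilon$ is Fr\'echet differentiable with Lipschitz derivative, and $\|DF_\epsilon(X)^{-1}\|\le M$ by \eqref{reg}.

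Given $h\in B_w$, the vector field $X\mapsto DF_\epsilon(X)^{-1}(h-F_\epsilon(0))$ is bounded and Lipschitz. Along its flow, $F_\epsilon(X)$ has constant derivative $h-F_\epsilon(0)$. Starting from $0$, the flow reaches in unit time a point with $F_\epsilon(X)=h$. At this point $\|F(X)-h\|\le\epsilon|\bn w|_T$.
\end{proof}

We now define
\begin{equation}\label{sol}
K=X-vt,\quad N=\hat N_0(K),\quad n=\hat n_0(K),\quad
s=1\dr_n,\quad\rho=ns,\quad u=v\dr_n/s .
\end{equation}
By \eqref{seed} and Lemma \ref{l:fp}, at $t=0$ we have $K=K_0$, $N=N_0$ and $n=n_0$.

\subsection{Continuity and differentiability}

\begin{lemma}\label{l:der}
The map $X:\R^2\to B_w$ is Lipschitz. For every $p$ and a.e.\ $z$,
\begin{equation}\label{der}
K_x=1\dr_n,\qquad K_t=-v\dr_n,\qquad N_x=n1\dr_n,\qquad N_t=-nv\dr_n .
\end{equation}
The formulas for $K_x$ and $N_x$ hold for every $t$ and $p$, and a.e.\ $x$.
\end{lemma}

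\begin{proof}
Subtract the equations \eqref{fp} at two points. As in \eqref{secant}, the increments satisfy
\[
\delta X=1\dr_m\,\delta x-(v\dr_m-v)\,\delta t
\]
for some $0\le m\le\bn$. Since $\|v\dr_m-v\|\le M|\bn v|_T$, the map $X$ is Lipschitz, and in particular jointly measurable. At fixed $t$ we have $\delta K/\delta x\ge c$. So for each $p$, the maps $x\mapsto K$ and $(t,x)\mapsto(t,K)$ are bi-Lipschitz, and preimages of null sets are null. The chain rule therefore gives $N_x=nK_x$ for every $t$ and a.e.\ $x$, and $N_t=nK_t$ for a.e.\ $z$.

Fix $t$, and let $Z=\limsup_kk(X(t,x+1/k)-X(t,x))$. This is a jointly measurable version of $X_x$, bounded in $B_w$. Put $\tilde Z=1+T(nZ)$. From $X=x+TN$ and Fubini's theorem, $Z=\tilde Z$ for every $p$ and a.e.\ $x$. So for a.e.\ $x$ the two functions agree $\mu$-a.e. For such $x$ we get $\tilde Z=1+Tn\tilde Z$ on all of $\Lambda$, that is, $\tilde Z=1\dr_n$. The same argument for the time derivative gives $X_t=-(1-Tn)^{-1}T(nv)$.
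\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
We bootstrap the functions \eqref{sol}, as in \cite{HD}. Lemma \ref{l:param} gives $s_0\in\cC^r$. Differentiating $\partial_{\hat x}Y_0=1/s_0(Y_0)$ shows that $Y_0$ is $C^{r+1}$, with $\partial_{\hat x}^kY_0=O(w^{k-1})$ for $1\le k\le r+1$. Hence $\hat n_0$ is $C^r$, and its derivatives of orders $1,\dots,r$ are $O(gw^r)$.

Suppose that for some $l\le r$ the function $X(\cdot,p)$ is $C^l$, with derivatives of orders $1,\dots,l$ that are $O(w)$. This holds for $l=0$. Then $n=\hat n_0(X-vt)$ is $C^l$, with derivatives $O(gw^r(w+|v|)^l)$. Thus $T(nv)\in\cC^l$, and Lemma \ref{l:param} shows that $1\dr_n$ and $v\dr_n-v$ lie in $\cC^l$. By \eqref{der} these are the weak derivatives $X_x$ and $-X_t$, so the supposition on $X$ holds for $l+1$. The step $l=r$ gives the theorem.
\end{proof}

\section{Existence and uniqueness of solutions}\label{s:main}

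\subsection{A conserved curve for weak solutions}

For Lipschitz functions $F,H$ on $\R^2$ and $\phi\in C_c^\infty(\R^2)$, mollification and integration by parts give
\begin{equation}\label{jac}
\int F(\phi_tH_x-\phi_xH_t)\dd z=\int\phi\,(F_xH_t-F_tH_x)\dd z .
\end{equation}
The left side, the distributional Jacobian \cite{Ball}, also makes sense for discontinuous $F$.

Given $W>0$, we call a function $F$ on $\R^2$ \emph{$W$-monotone} if $F(t,x)\le F(t',x')$ whenever $x'-x\ge W|t'-t|$. Such a function is locally bounded and satisfies
\begin{equation}\label{sandwich}
F(t,x-W|t'-t|)\le F(t',x)\le F(t,x+W|t'-t|).
\end{equation}
A Lipschitz function with $|F_t|\le WF_x$ a.e.\ is $W$-monotone.

\begin{lemma}\label{l:curve}
Let $N,K:\R^2\to\R$ be $W$-monotone, with $K$ Lipschitz and
\begin{equation}\label{nulljac}
\int N(\phi_tK_x-\phi_xK_t)\dd z=0\qquad\text{for all }\phi\in C_c^\infty(\R^2).
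\end{equation}
Let $N',K'$ be a second such pair, with $K'(0,\cdot)=K(0,\cdot)$ and $N'(0,\cdot)=N(0,\cdot)$ a.e. Then for all $z,z'\in\R^2$,
\[
K(z)<K'(z')\quad\Longrightarrow\quad N(z)\le N'(z').
\]
\end{lemma}

\begin{proof}
By \eqref{sandwich}, the range of $K(t,\cdot)$ is an interval that does not depend on $t$, and $K'(t,\cdot)$ has the same range. Let $I$ be its interior and let $\psi\in C_c^\infty(I)$. Again by \eqref{sandwich}, $\psi(K)$ has compact support in $x$, locally uniformly in $t$. Put
\[
Q(t)=\int N\psi(K)K_x\dd x .
\]
The function $Q$ is continuous. Indeed, $t\mapsto N(t,\cdot)$ is continuous in $L^1_{\rm loc}$ by \eqref{sandwich}. The other factor is $\partial_x\Psi(K)$ with $\Psi'=\psi$, which is bounded and weak-$*$ continuous in $t$.

By mollification, \eqref{nulljac} holds for compactly supported Lipschitz $\phi$. Take $\phi=\zeta(t)\psi(K)$ with $\zeta\in C_c^\infty(\R)$. The terms containing $\psi'$ cancel, leaving $\int\zeta'Q\dd t=0$. So $Q$ is constant, and by the initial conditions the second pair gives the same constant.

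For $y\in I$, let $\xi(t,y)$ be the smallest $x$ with $K(t,x)=y$, and define $\xi'$ likewise from $K'$. The substitution $y=K(t,x)$ gives $Q(t)=\int_IN(t,\xi(t,y))\psi(y)\dd y$. Since $\psi$ is arbitrary, for all $t,t'$ we have
\[
N(t,\xi(t,y))=N'(t',\xi'(t',y))\qquad\text{for a.e.\ }y\in I.
\]
If $K(t,x)<K'(t',x')$, choose such a $y$ strictly between these two values. Then $x<\xi(t,y)$ and $\xi'(t',y)<x'$. Monotonicity in $x$ gives $N(t,x)\le N'(t',x')$.
\end{proof}

\subsection{Data below a regular envelope}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Existence.} The functions \eqref{sol} satisfy $s=1+T\rho$, equation \eqref{state}, and the bounds required in Definition \ref{d:weak} and in the theorem. By Lemma \ref{l:der}, $N_x=\rho$ and $N_t=-j$. This gives \eqref{ghd}, and $N(0,\cdot)=N_0$ gives the initial value.

\emph{Uniqueness.} Let $(\rho,u)$ be any weak solution with initial value $\rho_0$, and let $N(\cdot,p)$ be its heights. Mollify in $z$ and integrate $\rho\dd x-j\dd t$ along a segment. In the limit this shows that $N$ is jointly measurable and, by Fatou's lemma, that
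\[
|N(z)-N(z')|_T\le|z-z'|\,\sup_{z''}\big(|\rho(z'')|_T+|j(z'')|_T\big).
\]
So $X=x+TN$ takes values in $B_w$, and $K=X-vt$ is Lipschitz for every $p$. By Fubini's theorem and \eqref{state}, $K_x=s$ and $K_t=-us$ a.e.

Fix $p$ and take $W>\sup|u(\cdot,p)|$. As $\rho,s\ge0$, both $N$ and $K$ are $W$-monotone. Also $N_xK_t-N_tK_x=0$ a.e., so \eqref{jac} gives \eqref{nulljac}. Apply Lemma \ref{l:curve} to two copies of $(N,K)$, at the points $z$ and $(0,y)$. By \eqref{seed}, $N(z)\le\hat N_0(K_0(y))$ if $K(z)<K_0(y)$, and the reverse inequality holds if $K(z)>K_0(y)$. Since $K_0$ is onto and $\hat N_0$ is continuous, $N=\hat N_0(K)$.

Thus $X$ solves \eqref{fp}. Lemma \ref{l:fp} determines $X$, hence $N$, hence $\rho$ and $j$.
\end{proof}

\subsection{Soliton gases: a priori bounds and compactness}

We turn to Theorem \ref{t:gas}. Admissible measures have no atoms, since their potentials are finite. Note also that $b\in\cF$.

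\begin{lemma}\label{l:A}
Every $\nu\in\cA$ satisfies $\ev\nu a\le4R^2$. The set $\cA$ is convex, and it is compact for convergence against $\cF$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{green}
G(p,q)=\tfrac12\log\Big(1+\frac{4a(p)a(q)}{|p-q|^2}\Big).
\end{equation}
Let $a(q)\le\delta\le R$ and $p=\xi+\ii\delta$ with $|\xi-\operatorname{Re}q|\le\delta$. Then $G(p,q)\ge\frac12\log(1+2a(q)/\delta)\ge a(q)/(2\delta)$. Integrating in $\xi$,
\[
\int_{\{a\le\delta\}}a\dd\nu\le\int_{-2R}^{2R}G\nu(\xi+\ii\delta)\dd\xi\le4R\delta .
\]
The choice $\delta=R$ gives the mass bound. Letting $\delta\to0$ shows that weak limits of the measures $a\nu$ on $\bar D$ do not charge the real axis. The inequality $G\nu\le a$ passes to such limits by lower semicontinuity. Convexity is clear.
\end{proof}

The next lemma gives a finite speed of propagation. The idea of expressing $b$ through positive superharmonic functions comes from the static theory \cite{KT}.

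\begin{lemma}\label{l:speed}
Let $\nu\in\cA$, and let $u$ be a bounded Borel function with $u(a-G\nu)=b-G(u\nu)$ $\nu$-a.e. Then $|b-G(u\nu)|\le V(a-G\nu)$ everywhere on $D$.
\end{lemma}

\begin{proof}
On $\HH$ put $h_k(re^{\ii\theta})=\min(r,R^2/r)^k\sin k\theta$ and $h_\pm=Vh_1\pm\sum_k\beta_kh_k$. Then $h_\pm=Va\pm b$ on $D$. Since $|\sin k\theta|\le k\sin\theta$, we have $h_\pm\ge0$. These functions are continuous, and harmonic off the arc $r=R$. Across the arc their radial derivative jumps by
\[
-2\Big(V\sin\theta\pm\sum_kk\beta_kR^{k-1}\sin k\theta\Big)\le0,
\]
so they are superharmonic.

Let $\omega=(V\pm u)\nu$. On $D$,
\[
h_\pm-G\omega=V(a-G\nu)\pm(b-G(u\nu)).
\]
This equals $(V\pm u)(a-G\nu)$ $\nu$-a.e., so it is non-negative $\omega_+$-a.e. The domination principle gives $G\omega_+\le h_\pm+G\omega_-$ everywhere, which is the claim.
\end{proof}

We need two identities. First, suppose that (i) holds. Then \eqref{jac}, with $F=N^f$ and $H=N^g$, gives
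\begin{equation}\label{tensor}
\int N^f\big(\phi_t\ev\rho g+\phi_x\ev jg\big)\dd z
=\int\phi\,\ev{j\otimes\rho-\rho\otimes j}{f\otimes g}\dd z\qquad(f,g\in\cF).
\end{equation}
Second, (ii) says that the finite measures $aj-b\rho$ and $(G\rho)j-(Gj)\rho$ agree. Equivalently,
\begin{equation}\label{sym}
\ev j{\chi a}-\ev\rho{\chi b}=\ev{j\otimes\rho-\rho\otimes j}{\chi(p)G(p,q)}\qquad\text{for all }\chi\in C_c^\infty(\HH).
\end{equation}

\begin{lemma}\label{l:compact}
Let $(\rho_k,u_k)$ be measure solutions with $|u_k|\le V$. There are a subsequence and a measure solution $(\rho,u)$, with $|u|\le V$, such that $N_k^f\to N^f$ locally uniformly for every $f\in\cF$.
\end{lemma}

\begin{proof}
Along a subsequence, the measures $a\rho_k(z)\dd z$ and $aj_k(z)\dd z$ on $\R^2\times\bar D$ converge vaguely. By the mass bound, the limits disintegrate as $m(z)\dd z$ and $u\,m(z)\dd z$, with $|u|\le V$. Averages of $\rho_k$ over squares lie in $\cA$. Lemma \ref{l:A} and Lebesgue's differentiation theorem then give $m(z)=a\rho(z)$ with $\rho(z)\in\cA$, for a.e.\ $z$. Condition (i) passes to the limit. The heights $N_k^f$ are uniformly Lipschitz and vanish at the origin, and their gradients converge weak-$*$. So they converge to $N^f$ locally uniformly.

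It remains to pass to the limit in \eqref{sym}. We symmetrise the kernel, as Delort \cite{Delort} did for the two-dimensional Euler equation. By antisymmetry of $j\otimes\rho-\rho\otimes j$, we may replace $\chi(p)G(p,q)$ by
\[
H_\chi(p,q)=\tfrac12(\chi(p)-\chi(q))G(p,q).
\]
The function $H_\chi/(a\otimes a)$ extends continuously to $\bar D\times\bar D$. Off the diagonal this follows from \eqref{green}. Near a non-real diagonal point the function is $O(|p-q|\,|\log|p-q||)$, and near a real diagonal point it vanishes.

The left side of \eqref{tensor} converges along the subsequence, because one factor converges locally uniformly and the other weak-$*$. Therefore $\int\phi\ev{j_k\otimes\rho_k-\rho_k\otimes j_k}{H}\dd z$ converges to the same expression for $(\rho,j)$, whenever $H=f\otimes g$. By the Stone--Weierstrass theorem and the mass bound, this extends to $H=H_\chi$. So \eqref{sym} holds for the limit at a.e.\ $z$. Using a countable dense family of $\chi$, we obtain (ii).
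\end{proof}

\subsection{Soliton gases: proof of Theorem \ref{t:gas}}

We take as reference measure
\[
\mu=\int e^{-|x|}\rho_0(x)\dd x,\qquad\text{so that}\quad G\mu\le2a .
\]

\paragraph{Existence.} For $k\ge2$ put
\[
\rho_{0,k}(x)=(1-1/k)\,\mathbf 1_{\{|x|\le k\}}\;k\int_x^{x+1/k}\rho_0(y)\dd y .
\]
These measures have densities at most $ke^{k+1}$ with respect to $\mu$, and their state densities lie in $[1/k,1]$. Their occupation functions are thus bounded by the constant $k^2e^{k+1}$. Constants are envelopes on $(D,\mu)$, because $G\mu\le2a$ and $v$ is bounded.

Theorems \ref{t:main} and \ref{t:env}(c) now give weak solutions \eqref{sol}, with $u_k$ bounded and $s_k>0$ on $D$. By the domination principle, $G(\rho_k\mu)\le a$ on all of $\HH$, so these are measure solutions. Lemma \ref{l:speed} and $s_k>0$ give $|u_k|\le V$. Lemma \ref{l:compact} yields a measure solution with $|u|\le V$. Its initial value is $\rho_0$, because $\ev{\rho_{0,k}}f\to\ev{\rho_0}f$ in $L^1_{\rm loc}(\R)$.

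\paragraph{Uniqueness.} Let $(\rho,u)$ be any measure solution with initial value $\rho_0$, and let $W>\max(V,\sup|u|)$.

\emph{Step 1: the height has a density.} By the Riesz representation theorem, $N^f(z)=\ev{N(z)}f$, where $aN(z)$ is a finite signed measure on $\bar D$. By the mass bound, this measure is Lipschitz in $z$ for the total variation norm. For $f\ge0$ the function $N^f$ is $W$-monotone. Comparing with $t=0$ through \eqref{sandwich} shows that $N(z)$ is carried by $D$, and that
\begin{equation}\label{ac}
|N(t,x)|\le e^{|x|+W|t|}\mu .
\end{equation}

Choose densities $\tilde N(z,p)$ of $N(z)$ with respect to $\mu$, for $z\in\mathbb Q^2$. After setting them to zero on a $\mu$-null set of $p$, they are $W$-monotone on $\mathbb Q^2$. Define
\[
N(t,x,p)=\inf\{\tilde N(t',x',p):(t',x')\in\mathbb Q^2,\ x'-x>W|t'-t|\}.
\]
This function is jointly measurable and $W$-monotone. The infimum is also the limit along any sequence of such points $(t',x')$ tending to $z$. By continuity in total variation, $N(z,\cdot)$ is therefore a density of $N(z)$ for every $z$.

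\emph{Step 2: the function $K$.} Put $K=x-vt-GN/a$ on $\R^2\times D$. For $x<x'$, the measure $(N(t,x')-N(t,x))/(x'-x)$ is a limit of averages of $\rho$ over thin rectangles, so it lies in $\cA$. Hence $GN/a$ is $1$-Lipschitz in $x$. It is $W$-monotone, so by \eqref{sandwich} it is Lipschitz in $t$ as well. For each $p$, Fubini's theorem gives
\begin{equation}\label{Kder}
aK_x=a-G\rho,\qquad aK_t=-(b-Gj)\qquad\text{for a.e.\ }z .
\end{equation}
By Lemma \ref{l:speed}, $K(\cdot,p)$ is $W$-monotone.

\emph{Step 3: the Jacobian vanishes.} Since $f$ and $g$ are arbitrary, \eqref{tensor} is an identity between measures on $D\times D$:
\[
\int(\phi_t\,N\otimes\rho+\phi_x\,N\otimes j)\dd z=\int\phi\,(j\otimes\rho-\rho\otimes j)\dd z .
\]
We integrate $\chi(p)G(p,q)$ against both sides. All terms converge absolutely, because $G\rho\le a$ and $|j|\le W\rho$. By \eqref{sym}, the right side becomes
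\[
\int\phi\big(\ev j{\chi a}-\ev\rho{\chi b}\big)\dd z=\int\big(\phi_tN^{\chi a}+\phi_xN^{\chi b}\big)\dd z .
\]
Subtracting the left side and using \eqref{Kder}, we find
\[
\int\chi(p)a(p)\Big(\int N(\phi_tK_x-\phi_xK_t)\dd z\Big)\dd\mu(p)=0 .
\]
Here $\chi$ is arbitrary. Using a countable dense family of $\phi$, we conclude that \eqref{nulljac} holds for $\mu$-a.e.\ $p$.

\emph{Step 4: comparison.} Take two solutions with initial value $\rho_0$, a common $W$, and the corresponding pairs $(N,K)$ and $(N',K')$. At $t=0$ we have $K=K'$ and, for $\mu$-a.e.\ $p$, also $N=N'$ for a.e.\ $x$. So Lemma \ref{l:curve} applies for $\mu$-a.e.\ $p$.

Fix $z$ and put $\omega=N(z)-N'(z)$, so that $a(K-K')=-G\omega$. For $\omega_+$-a.e.\ $p$ we have $N>N'$, and hence $K\ge K'$ by the lemma. That is, $G\omega_+\le G\omega_-$ holds $\omega_+$-a.e. Both potentials are finite by \eqref{ac}, so by domination the inequality holds on all of $\HH$. Exchanging the two solutions gives $G\omega=0$, and $\omega=-\Delta G\omega/(2\pi)=0$. Thus the heights agree, and so do $\rho$ and $j$ for a.e.\ $z$.

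\paragraph{Remaining claims.} If a Borel set carries the data, it carries $\mu$. By \eqref{ac} it carries every $N(z)$, hence $\rho(z)$ for a.e.\ $z$. If a sequence of data converges, then by Lemma \ref{l:compact} every subsequence of the solutions has a further subsequence converging to a solution with the limiting data. By uniqueness, the whole sequence converges. \qed

\section{Consequences of the construction}\label{s:conseq}

\subsection{Conservation of entropy}

The entropy conservation found in \cite{HD} persists for large data.

\begin{corol}
For the solution \eqref{sol}, every $p$, and every Borel function $h\ge0$, the integral $\int h(n(t,x,p))\,s(t,x,p)\dd x$ does not depend on $t$.
\end{corol}

\begin{proof}
By Lemma \ref{l:der}, the substitution $\hat x=K(t,x,p)$ turns it into $\int h(\hat n_0(\hat x,p))\dd\hat x$.
\end{proof}

\subsection{Necessity of the condition on the envelope}

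\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $\kappa_*$ be the supremum of the $\kappa\in[0,1]$ for which $\kappa\bn$ is regular. It is positive by Theorem \ref{t:env}(a). We claim that there are $\kappa<\kappa_*$ and $0\le n_*\le\kappa\bn$ such that $1\dr_{n_*}$ takes a value outside $[\epsilon,1/\epsilon]$.

Suppose not. Let $0\le n\le\kappa\bn$ with $\kappa<\kappa_*$, and put $E=(1-Tn)^{-1}$. For a function $0\le g\le\epsilon/2$ and $\theta\in[0,1]$, let $s_\theta=E1-\theta ETng$. Then
\[
s_\theta=1+Tn(s_\theta-\theta g).
\]
If $\inf s_\theta>\epsilon/2$, then $s_\theta=1\dr_m$ with $m=n(1-\theta g/s_\theta)\in[0,n]$, and so $\epsilon\le s_\theta\le1/\epsilon$. The continuous function $\theta\mapsto\inf s_\theta$ thus starts in $[\epsilon,\infty)$ and never enters $(\epsilon/2,\epsilon)$. Hence $\epsilon\le s_1\le1/\epsilon$, and $\|ETng\|\le1/\epsilon$. Splitting a general function into its positive and negative parts, we get
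\[
\|E\|=\|1+ETn\|\le1+4\epsilon^{-2}.
\]

This bound does not depend on $\kappa$. Any $0\le n'\le(\kappa_*+\delta)\bn$ differs from $n=\min(n',(\kappa_*-\delta)\bn)$ by at most $2\delta\bn$. For small $\delta$, a Neumann series around $n$ shows that $(1-Tn')^{-1}$ is uniformly bounded and that $1\dr_{n'}\ge\epsilon/2$. So $(\kappa_*+\delta)\bn$ is regular. This contradicts the definition of $\kappa_*$ if $\kappa_*<1$, and the hypothesis if $\kappa_*=1$. The claim follows.

Now take a smooth function $0\le\zeta\le1$, supported in $[-1,1]$, with $\zeta(0)=1$. Solve the equation with $n_0(x,p)=\zeta(x/\delta)n_*(p)$, using the regular envelope $\kappa\bn$ and its constant $M$. The solution is continuous by Theorem \ref{t:smooth}, and $s(0,0)=1\dr_{n_*}$.

The function $\hat n_0$ vanishes for $|\hat x|\ge M\delta$, so $|N|\le M\delta\bn$. At $t=-1$ we have $K=x+v+TN$. Hence $n(-1,x,p)$ vanishes unless $|x+v(p)|\le M\delta(1+|\bn|_T)$. By hypothesis, $\sup_x|n(-1,x)|_T\to0$ as $\delta\to0$, and so $s(-1,\cdot,\cdot)\to1$ uniformly. Choose $\delta$ small and shift time by one unit.
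\end{proof}

\section{Conclusion}\label{s:concl}

We have reduced global well-posedness of the GHD equation below a given envelope to a property of the linear dressing operation. For the KdV and focusing NLS gases this property follows from the maximum principle at every density. The same principle gives estimates that survive condensation, and with them well-posedness for all admissible data with bounded spectrum.

Several questions remain. Theorem \ref{t:gas} does not treat condensates with unbounded spectrum, and its uniqueness statement concerns solutions with bounded effective velocity. Theorem \ref{t:sharp} rules out uniform bounds beyond the threshold, but it does not exhibit a single solution that blows up. Finally, all our results concern the hydrodynamic equation itself. It would be interesting to know whether they help to extend the microscopic derivation of \cite{AN} beyond low density.

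\end{document}
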